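\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sm}{sm}

\begin{document}

\title{A modularity criterion for BKM superalgebras of singular weight}
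\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F55, 11F66, 17B67, 20F55}
\keywords{Borcherds--Kac--Moody superalgebra, denominator identity, singular weight, converse theorem, hyperbolic reflection group}

\begin{abstract}
Borcherds asked in 1998 which hyperbolic BKM algebras have modular denominators. We give a necessary and sufficient condition in singular weight. It applies to all lattices, arithmetic groups and multiplier systems, and the denominator is not assumed to be an automorphic product, or even to converge. The condition is the vanishing of certain finite exponential sums over the Weyl group. It follows that the real simple roots determine the modular denominator up to oldforms. When the Weyl group is of arithmetic type, modularity also reduces to that of finitely many $q$-series, and to just two if all real roots are even. In ranks $3$ and $4$, a system of even real simple roots with isotropic Weyl vector has a modular denominator exactly when it is of congruence type. This produces a modular BKM superalgebra of singular weight that does not come from an automorphic product.
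\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1972, Macdonald \cite{Mac72} found that the Weyl denominator formula for an affine root system needs a correction factor. The factor is a product of eta functions, it is determined by the real roots, and the corrected denominator is modular. In 1983, Feingold and Frenkel \cite{FF83} began the search for hyperbolic analogs. Borcherds \cite{Bor90, Bor95} obtained the basic example from Conway's reflection group of $\mathrm{II}_{25,1}$ \cite{Con83}. He added imaginary simple roots with generating function $\eta^{24}$ and proved that the resulting denominator is a modular form of singular weight on $\Orth(26,2)$.

In the hyperbolic case, the imaginary simple roots can be prescribed freely. Every choice gives a Borcherds--Kac--Moody (BKM) superalgebra and a denominator identity, but few choices give a modular form. This leads to the following problem.

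\begin{problem}[cf. Problem 16.2 of \cite{Bor98}]\label{problem}
Which hyperbolic BKM superalgebras have a modular superdenominator?
\end{problem}

Work on Problem \ref{problem} has concentrated on denominators that are automorphic products (see, e.g., \cite{GN98, Sch06}). Sun, Wang and Williams \cite{SWW26} recently showed that there are exactly $27$ such products of singular weight on lattices $2U\oplus L$. They also point out that no algebraic criterion for the modularity of BKM algebras is known. Li and Wang \cite{LW26} then proved that the singular products on all lattices are finite in number.

In this paper, we give such a criterion in singular weight. We make no assumption on the lattice, the modular group or the divisor.

\subsection{Hyperbolic BKM superalgebras and Dirichlet series}
Let $V$ be a rational quadratic space of signature $(l-1,1)$ with $l\geq 3$, and put $k=l/2-1$. Fix a component $\cC$ of the cone of negative vectors in $V_\RR$. We write $\ee(x)=e^{2\pi ix}$ and $q=\ee(\tau)$, and we view $e^\lambda$ as the function $\ee(-(\lambda,Z))$ on the tube domain $V_\RR+i\cC$ of $\Orth(U\oplus V)$.

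Let $\cG$ be a BKM superalgebra with finite root multiplicities, whose roots lie in a lattice in $V$ and whose imaginary simple roots lie in $\overline{\cC}$. Let $\Pi$ be its set of real simple roots. \emph{We assume throughout that $\Pi$ contains an even root, and that there is a Weyl vector $\rho\in V$}, normalized by $(\rho,\alpha)=-(\alpha,\alpha)/2$ for $\alpha\in\Pi$. Let $W$ be the Weyl group, and let $\varepsilon$ be its character with value $-1$ on even and $+1$ on odd simple reflections. The superdenominator identity \cite{Ray06}, \cite[\S 2.5]{SWW26} reads
\begin{equation}\label{eq:denominator}
F:=e^\rho\prod_{\alpha>0}(1-e^{\alpha})^{s\text{-}\mathrm{mult}(\alpha)}=\sum_{w\in W}\varepsilon(w)\sum_{\mu}c(\mu)\,e^{w(\rho+\mu)}.
\end{equation}
Here $c(0)=1$, and $\mu\in\overline\cC$ satisfies $(\mu,\alpha)\leq 0$ for all $\alpha\in\Pi$. We call a formal series \emph{modular} if it is the Fourier expansion of a holomorphic modular form of the singular weight $k$, for some arithmetic subgroup of $\Orth^+(U\oplus V)$ and some multiplier system of finite order.

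Suppose that $\rho\in\partial\cC$. Choose a rational $\rho'\in\partial\cC$ with $(\rho,\rho')=-1$, and let $K=\langle\rho,\rho'\rangle^\perp$, which is positive definite of dimension $2k$. Every $\lambda\in\partial\cC$ off the ray of $\rho$ has the form
$$
\lambda=m\big(\rho'+u+\tfrac12(u,u)\rho\big), \qquad m=\hgt(\lambda):=-(\rho,\lambda)>0, \quad u=u(\lambda)\in K_\RR.
$$
A vector $x\in K$ acts on $V$ by an Eichler transvection. It fixes $\rho$, preserves heights, and sends $u$ to $u+x$. We say that $\cG$ is \emph{parabolic} if
\begin{itemize}
\item[(P1)] $\rho\in\partial\cC$, and $c(\mu)=0$ unless $\mu\in\QQ\rho$;
\item[(P2)] some lattice $T\subset K$ of full rank permutes $\Pi$, preserving parity.
\end{itemize}
In this case $F=\sum_n b(n)\Phi(nZ)$, where
\begin{equation}\label{eq:Phi}
\Phi:=\sum_{w\in W}\varepsilon(w)e^{w\rho}, \qquad f(\tau):=\sum_n b(n)q^n=q\prod_{n>0}(1-q^n)^{\sm(n)},
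\end{equation}
and $\sm(n)$ is the supermultiplicity of $n\rho$ as a simple root. The exponents $n$ are rational with bounded denominators. We put $L(f,s)=\sum_{n>0} b(n)n^{-s}$. For $\xi$ in the dual lattice $T'$, we define
\begin{equation}\label{eq:D}
D_\xi(s):=\sum_{\substack{w\rho \bmod T\\ w\neq 1}}\varepsilon(w)\,\ee\big(-(\xi,u(w\rho))\big)\hgt(w\rho)^{-s}.
\end{equation}
Each coefficient of $D_\xi$ is a finite sum of roots of unity. A different choice of $\rho'$ multiplies $D_\xi$ by a root of unity. Thus $L(f,s)$ depends only on the imaginary simple roots, and $D_\xi(s)$ only on the real ones.

\subsection{Main results}
Our first theorem is the criterion.

\begin{theorem}\label{MTH:criterion}
The superdenominator of $\cG$ is modular if and only if $\cG$ is parabolic and there is an integer $N\geq 1$ with the following property.
\begin{itemize}
\item[$(*)$] For every nonzero $\xi\in T'$, the coefficient of $m^{-s}$ in $L(f,s)D_\xi(s)$ vanishes unless $N(\xi,\xi)/2m$ is an integer.
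\end{itemize}
\end{theorem}

These conditions are purely formal. We do not assume that $f$ converges, that $f$ is an elliptic modular form, or that $W\rtimes T$ has finite covolume. All three follow.

By $(*)$, the series $L(f,s)$ is a common denominator of the $D_\xi(s)$ over the ring $\cR$ of finite Dirichlet series $\sum_{d\in\QQ_{>0}}c_d\,d^{-s}$. Our second theorem shows that there is a least one. Let $\cM$ be the space of all modular series $\sum_{n>0} b(n)\Phi(nZ)$ with complex coefficients. It depends only on $\Pi$ and $\rho$.

\begin{theorem}\label{MTH:uniqueness}
Suppose that $\rho\in\partial\cC$ and $\cM\neq 0$.
\begin{enumerate}
\item There is a unique series $F_0=\Phi(Z)+\sum_{n>1}b_0(n)\Phi(nZ)$ such that the functions $F_0(dZ)$, $d\in\QQ_{>0}$, form a basis of $\cM$. An element of $\cM$ is a multiple of some $F_0(dZ)$ if and only if the finite series $L(f,s)D_\xi(s)$, $\xi\neq 0$, have no common factor in $\cR$.
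\item Assume that $l$ is even or $l=3$. Then there is a normalized Hecke eigenform $g$ of weight $k$ such that $L(f,s)\in\cR\cdot L(g,s)$ for every element of $\cM$.
\end{enumerate}
\end{theorem}

In Part (2), $g$ is a newform, an Eisenstein series (possibly $E_2$), or a unary theta series. We call $F_0$ the \emph{primitive denominator} of $\Pi$. Part (1) is the hyperbolic counterpart of the fact that an affine root system determines its Macdonald factor. Part (2) explains, without case analysis, why the eta quotients in singular denominator identities are multiplicative away from finitely many primes (cf. \cite{DKM85, Mas85}).

The series $D_0(s)$ does not appear in $(*)$. It gives a second criterion. Write $\vol(T)$ for the covolume of $T$, and put $f^*(\tau)=(\tau/i)^{-k}f(-1/\tau)$.

\begin{theorem}\label{MTH:two-forms}
Let $\cG$ be parabolic without odd real roots, and assume that $W\rtimes T$ is an arithmetic subgroup of $\Orth(V)$. Define $h^+(\tau)=\sum_{m>0}h(m)q^m$ by
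\begin{equation}\label{eq:h}
\vol(T)\,L(h^+,s-k)=L(f,s)\,D_0(s).
\end{equation}
Then $F$ is modular if and only if $f$ and $f^*(i\infty)+h^+$ are elliptic modular forms of weight $k$.
\end{theorem}

This is a special case of Theorem \ref{th:converse}, a converse theorem without twists for arbitrary Fourier series supported on isotropic vectors. That theorem also covers odd real roots. For the known singular products, the same computation evaluates $D_0(s)$.

\begin{corollary}\label{Cor:27}
Let $F$ be one of the $27$ products of \cite{SWW26}, and let $f$ be the eta quotient of its cycle shape. Put $\kappa=1$ if $F$ is symmetric and $\kappa=-1$ if $F$ is anti-symmetric. Then
$$
\sum_{\substack{w\rho \bmod T\\ w\neq 1}}\frac{\varepsilon(w)}{\hgt(w\rho)^{s}}=\kappa\vol(T)\,\frac{L(f^*,s-k)}{L(f,s)}.
$$
For Conway's reflection group the right-hand side is $-L(\eta^{24},s-12)/L(\eta^{24},s)$.
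\end{corollary}

In the two lowest ranks, the existence of a modular denominator is a group-theoretic condition.

\begin{theorem}\label{MTH:low-rank}
Let $l\in\{3,4\}$, and let $\Pi$ be a system of even real simple roots with Weyl vector $\rho\in\partial\cC$. Then some BKM superalgebra with these data has a modular superdenominator if and only if $\Phi$ is invariant under a congruence subgroup of $\Spin(V)$.

Moreover, for $l=3$ there is a BKM superalgebra whose superdenominator is modular and primitive, but is not an automorphic product.
\end{theorem}

Hence, even in singular weight and up to oldforms, Problem \ref{problem} has more solutions than the automorphic products provide. Oldforms also partly answer a question of \cite[\S 13]{SWW26}. We show in Proposition \ref{prop:exceptional} that four of the eight exceptional superalgebras there can be chosen so that the denominator, as well as the superdenominator, is modular.

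Our results have clear limits. They concern singular weight only, and they give a criterion, not a list. For $l\geq5$ we do not reduce the criterion to finitely many checks. They therefore complement the classification of \cite{SWW26} and do not supersede it.

\subsection{Sketch of the proof}
We expand $F$ along a horosphere at $\rho$ by Poisson summation. In suitable coordinates, the inversion of the tube domain acts on this expansion by exchanging $m$ with $(\xi,\xi)/2m$. Condition $(*)$ then says that the inverted function $F^*$ is periodic in the direction of $\rho$, except for one term. A reflection and the commutativity of translations eliminate that term. So $F$ is invariant under lattices in two opposite unipotent groups, and these generate an arithmetic group. Theorem \ref{MTH:uniqueness} follows from unique factorization in $\cR$. For Theorem \ref{MTH:two-forms}, we use only the terms with $\xi=0$, together with the functional equation of the scattering matrix of a real hyperbolic manifold.

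Several ideas come from earlier work. Borcherds \cite{Bor96} proved the modularity of a particular denominator by establishing its inversion law through the wave equation. Testing an inversion law against the spectrum of a hyperbolic manifold is the method of converse theorems in the style of Maass \cite{Maa49, DI96}. The two series $f$ and $h^+$ are the incoming and outgoing waves of Lax and Phillips \cite{LP76}. Forms of singular weight with Eisenstein boundary values were studied by Kiefer \cite{Kie21}. On unimodular lattices, M\"uller and Scheithauer \cite{MS26} described all forms of singular weight using Eisenstein series and Kneser neighbours. The Conway case of Corollary \ref{Cor:27} reflects Kneser eigenvalues that are known from \cite{CL19}, and we use it only as a check.

\subsection{Outline of the paper}
Section \ref{sec:preliminaries} collects background on modular forms and Weyl groups. Theorem \ref{MTH:criterion} is proved in Section \ref{sec:criterion}, and Theorem \ref{MTH:uniqueness} in Section \ref{sec:uniqueness}. Section \ref{sec:converse} contains the proofs of Theorem \ref{MTH:two-forms} and Corollary \ref{Cor:27}. Theorem \ref{MTH:low-rank} is proved in Section \ref{sec:low-rank}. Section \ref{sec:exceptional} treats the exceptional denominators.

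\section{Preliminaries}\label{sec:preliminaries}

\subsection{Modular forms of singular weight}
A holomorphic function $F$ on $V_\RR+i\cC$ is modular in our sense if and only if $F^2$ is invariant in weight $2k$ under some arithmetic subgroup of $\Orth^+(U\oplus V)$. Modular functions form a vector space stable under $\Orth^+(U\oplus V)$, in particular under rational translations and dilations. Their Fourier coefficients grow polynomially and are supported on $\partial\cC$; see \cite[\S 3]{Bor95} or \cite[\S 2.1]{SWW26}.

Likewise, an \emph{elliptic modular form of weight $k$} is a holomorphic function on $\HH$ whose square is a modular form of weight $2k$ for a finite-index subgroup of $\SL_2(\ZZ)$. This class is stable under $f\mapsto f^*$. If $F$ is modular and $\rho\in\partial\cC$ is rational, then the boundary value $\lim_{t\to\infty}F(Z+it\rho)$ is an elliptic modular form of weight $k$ in $\tau=-(\rho,Z)$.

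Put $\nu(Z)=-(Z,Z)/2$, and define
$$
F^*(Z):=(-\nu(Z))^{-k}\,F\big(-Z/\nu(Z)\big),
$$
where the power is positive on $i\cC$. This involution is the action of the reflection in a vector of norm $2$ in $U$. It commutes with $\Orth^+(V)$, the rational orthogonal group preserving $\cC$.

We use two facts about $\Spin(U\oplus V)$ when $V$ is isotropic. This group is absolutely almost simple of $\QQ$-rank $2$.
\begin{itemize}
\item[(G)] Arithmetic subgroups of the unipotent radicals of two opposite minimal parabolic $\QQ$-subgroups generate an arithmetic group \cite{Vas73, Rag92}.
\item[(C)] Every arithmetic subgroup contains a congruence subgroup \cite{Kne79, PR96}.
\end{itemize}

\begin{lemma}\label{lem:generation}
Let $F$ be holomorphic on the tube domain. Suppose that $F$ and $F^*$ are periodic under lattices in $V$, and that $F$ is invariant under lattices of transvections at two distinct rational isotropic rays. Then $F$ is modular.
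\end{lemma}

\begin{proof}
Let $\rho_1,\rho_2$ span the two rays, and let $e_1,e_2$ be the isotropic basis of $U$. The stabilizers of the flags $\langle e_j\rangle\subset\langle e_j,\rho_j\rangle$, $j=1,2$, are opposite minimal parabolic subgroups. The translations and the transvections at $\rho_1$ generate an arithmetic subgroup of the first unipotent radical. The inverted translations and the transvections at $\rho_2$ do the same for the second. All of them fix $F^2$, so (G) applies.
\end{proof}

\subsection{Symmetries of the Weyl group}
We recall that each $w\rho-\rho$ is a sum of real simple roots. Also, if $\lambda$ and $w\lambda$ both pair negatively with all of $\Pi$, then $w=1$. In particular, the exponents on the right of \eqref{eq:denominator} are distinct. The vectors $w\rho$ lie in a lattice, so they span distinct rays. Let $\Lambda$ be their $\ZZ$-span.

\begin{lemma}\label{lem:symmetry}
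Let $\rho\in\partial\cC$, and let $\Gamma$ be the group of all $\gamma\in\Orth^+(V)$ with $\Phi\circ\gamma=\pm\Phi$.
\begin{enumerate}
\item The stabilizer $A$ of $\rho$ in $\Gamma$ permutes $\Pi$, preserving parity, and $\Gamma=W\rtimes A$.
\item Suppose that $\Gamma$ is arithmetic and all roots in $\Pi$ are even. Then every rational ray in $\partial\cC$ that does not meet $W\rho$ is fixed by a reflection in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $A$ preserves the convex cone generated by $W\rho-\rho$, which is the cone generated by $\Pi$. Simple roots have positive norm, positive height and mutually non-positive inner products. Hence they span exactly the extreme rays of this cone. Moreover, $\alpha\in\Pi$ is the only nonzero vector $x$ on its ray for which $\rho+x$ is isotropic. So $A$ permutes $\Pi$. The parity of $\alpha$ is read off from the coefficient of $e^{\rho+\alpha}$ in $\Phi$. Finally, $W$ acts simply transitively on $W\rho$.

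(2) Let $\lambda$ span such a ray, and assume that it has minimal height in its $W$-orbit. Since $\hgt(\sigma_\alpha\lambda)=\hgt(\lambda)-(\alpha,\lambda)$, we have $(\alpha,\lambda)\leq0$ for all $\alpha\in\Pi$. Suppose that all these inequalities are strict. Choose a nontrivial transvection $wa\in W\rtimes A$ at $\lambda$. Both $a\lambda$ and $wa\lambda=\lambda$ pair negatively with $\Pi$, so $w=1$ and the transvection fixes $\rho$. This is impossible, since it fixes only one isotropic ray.
\end{proof}

\section{The modularity criterion}\label{sec:criterion}

\subsection{The expansion along a horosphere}
In this subsection $\rho\in\partial\cC$ is any nonzero rational vector. Write $Z=\tau\rho'+z+\omega\rho$ with $z\in K_\CC$, and put
$$
v=z/\tau, \qquad \tau'=\nu(Z)/\tau=\omega-\tau(v,v)/2.
$$
The points with real $v$ form a subset $X\cong\HH\times\HH\times K_\RR$ of the tube domain, with coordinates $(\tau,\tau',v)$. It contains $i\cC$, so holomorphic functions are determined by their values on $X$. Translation by $N\rho$ acts by $\tau'\mapsto\tau'+N$. The inversion $Z\mapsto -Z/\nu(Z)$ acts by
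\begin{equation}\label{eq:inversion}
(\tau,\tau',v)\longmapsto(-1/\tau',\,-1/\tau,\,v).
\end{equation}

Let $F=\sum_\lambda a(\lambda)e^\lambda$ be supported on the vectors of a lattice that lie in $\partial\cC$. Assume that the coefficients grow polynomially and that $F$ is invariant under a lattice $T\subset K$. Define
$$
f(\tau)=\sum_{n\geq0}a(n\rho)q^n, \qquad B(m,\xi)=\frac{1}{\vol(T)\,m^k}\sum_{\substack{\lambda\bmod T\\ \hgt(\lambda)=m}}a(\lambda)\,\ee\big(-(\xi,u(\lambda))\big).
$$
The last sum has $O(m^{2k})$ terms. Thus $B(m,\xi)$ grows polynomially in $m$, uniformly in $\xi$.

\begin{lemma}\label{lem:Poisson}
On $X$ we have the absolutely convergent expansions
\begin{align}
F&=f(\tau)+(\tau/i)^{-k}\sum_{m>0}\sum_{\xi\in T'}B(m,\xi)\,\ee\Big(m\tau'-\frac{(\xi,\xi)}{2m\tau}+(\xi,v)\Big),\label{eq:F}\\
(\tau/i)^{k}F^*&=f^*(\tau')+\sum_{m>0}\sum_{\xi\in T'}B(m,\xi)\,\ee\Big(-\frac{m}{\tau}+\frac{(\xi,\xi)}{2m}\tau'+(\xi,v)\Big).\label{eq:Fstar}
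\end{align}
\end{lemma}

\begin{proof}
If $\lambda$ has height $m$ and $u=u(\lambda)$, then $e^\lambda=\ee\big(m\tau'+m\tau(u-v,u-v)/2\big)$. Poisson summation gives
$$
\sum_{x\in T}\ee\Big(\frac{m\tau}{2}(u+x-v,u+x-v)\Big)=\frac{(m\tau/i)^{-k}}{\vol(T)}\sum_{\xi\in T'}\ee\Big(-\frac{(\xi,\xi)}{2m\tau}+(\xi,v-u)\Big).
$$
Summing over $\lambda$ modulo $T$ yields \eqref{eq:F}. Now substitute \eqref{eq:inversion} and use $-\nu(Z)=(\tau/i)(\tau'/i)$ to obtain \eqref{eq:Fstar}.
\end{proof}

When $F=\sum_n b(n)\Phi(nZ)$, the definitions give
\begin{equation}\label{eq:BD}
\vol(T)\sum_{m>0}B(m,\xi)\,m^{k-s}=L(f,s)\,D_\xi(s).
\end{equation}

\subsection{Proof of Theorem \ref{MTH:criterion}}
We first treat series with complex coefficients.

\begin{proposition}\label{prop:criterion}
Let $\rho\in\partial\cC$, and let $F=\sum_{n>0}b(n)\Phi(nZ)$ be a nonzero formal series in which the exponents $n$ have bounded denominators. Then $F$ is modular if and only if \emph{(P2)} and $(*)$ hold.
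\end{proposition}

\begin{proof}
Suppose that $F$ is modular. It is invariant under a lattice $T$ of transvections at $\rho$. Taking the lowest term on each ray shows that $\Phi$ is invariant too, so (P2) follows from Lemma \ref{lem:symmetry}. The form $F^*$ is also modular, hence periodic under $N\rho$ for some $N$. Fix $\xi\neq0$. The coefficient of $\ee((\xi,v))$ in \eqref{eq:Fstar} is a Fourier series in $-1/\tau$, so each term $B(m,\xi)\,\ee\big((\xi,\xi)\tau'/2m\big)$ has period $N$ in $\tau'$. By \eqref{eq:BD}, this is $(*)$.

Conversely, assume (P2) and $(*)$. We first prove convergence. The heights that occur lie in a discrete subgroup of $\QQ$, so $L(f,s)D_\xi(s)$ is a finite series for $\xi\neq0$. Let $m_0$ be the least height in $W\rho\setminus\{\rho\}$. The coefficient of $m_0^{-s}$ in $D_\xi$ is a periodic function of $\xi$ that is not identically zero. Choose $\xi\neq0$ at which it does not vanish. Then $D_\xi(s)$ and its formal inverse converge absolutely in a right half-plane, and hence so does $L(f,s)$. Thus $b(n)$ grows polynomially, $F$ is holomorphic, and Lemma \ref{lem:Poisson} applies.

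Write $\delta_xG(Z)=G(Z+x)-G(Z)$. By $(*)$, every term of the double sum in \eqref{eq:Fstar} has period $N$ in $\tau'$. Therefore
\begin{equation}\label{eq:difference}
\delta_{N\rho}F^*=(\tau/i)^{-k}\,r(\tau'), \qquad r(x):=f^*(x+N)-f^*(x).
\end{equation}
We claim that $r=0$. Let $\sigma$ be the reflection in an even simple root, so that $F^*\circ\sigma=-F^*$. Choose $\rho'$ such that $\sigma\rho=c\rho'$ with $c>0$. On the plane $z=0$ we have $\tau'=\omega$, and $\sigma$ acts by $(\tau,\omega)\mapsto(c\omega,\tau/c)$. Hence on this plane
$$
\delta_{N\rho}F^*=(\tau/i)^{-k}\,r(\omega), \qquad \delta_{Nc\rho'}F^*=-(c\omega/i)^{-k}\,r(\tau/c).
$$
The two difference operators commute. With $p(x)=((x+N)/i)^{-k}-(x/i)^{-k}$, this gives
$$
p(\tau/c)\,r(\omega)=-p(\omega)\,r(\tau/c).
$$
Setting $\tau=c\omega$ proves the claim.

By \eqref{eq:difference}, $F^*$ is periodic under $N\rho$. It transforms by $\varepsilon$ under $W$, so it is periodic under $N\Lambda$. The group $\Lambda$ has full rank, because it contains $\rho$ and the $T$-orbit of $\sigma\rho$. Finally, $F$ is invariant under $T$ and $\sigma T\sigma$. Lemma \ref{lem:generation} shows that $F$ is modular.
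\end{proof}

To prove Theorem \ref{MTH:criterion}, it remains to show that modularity implies (P1). All exponents in \eqref{eq:denominator} lie in $\partial\cC$. Thus $\rho\in\partial\cC$, and $2(\rho,\mu)+(\mu,\mu)=0$ whenever $c(\mu)\neq0$. Both summands are non-positive, since $\rho,\mu\in\overline\cC$. So both vanish, and $\mu\in\QQ\rho$. \qed

\section{The real simple roots determine the denominator}\label{sec:uniqueness}

In this section we prove Theorem \ref{MTH:uniqueness}. The ring $\cR$ is a Laurent polynomial ring in the variables $p^{-s}$, so it has unique factorization. It acts on $\cM$ by $(d^{-s}\cdot F)(Z)=F(dZ)$. We compute in the field of formal Dirichlet series with positive rational exponents, having only finitely many terms below any bound.

\subsection{Proof of Part (1)}
Choose a nonzero $F\in\cM$. For $\xi\neq0$, put $P_\xi=L(f,s)D_\xi(s)$. These series lie in $\cR$ and are not all zero. Let $Q$ be their greatest common divisor. Define $b_0$ by $\sum b_0(n)n^{-s}=L(f,s)/Q$, and put $F_0=\sum b_0(n)\Phi(nZ)$. We show that $F_0\in\cM$.

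For each prime $p$, the least and the greatest $p$-adic valuation of the exponents are additive under multiplication in $\cR$. For $Q$ both are zero at almost all $p$. Hence there is an integer $N_0$, independent of $\xi\neq0$, such that every exponent $m$ of $P_\xi/Q$ satisfies
$$
N_0m\in\ZZ \quad\text{and}\quad N_0(\xi,\xi)/2m\in\ZZ.
$$
In particular, $F_0$ satisfies $(*)$.

It remains to bound the denominators in $F_0$. Suppose that $N_0m\notin\ZZ$. The terms of $F_0$ of height $m$ define a finitely supported function on $K/T$, whose Fourier transform vanishes at all $\xi\neq0$. This transform is periodic, so it vanishes identically. Thus $F_0$ has no term of height $m$, and $b_0(m/m_0)=0$. Proposition \ref{prop:criterion} now gives $F_0\in\cM$.

Let $F_1\in\cM$ have boundary value $f_1$, and put $R=L(f_1,s)/\sum b_0(n)n^{-s}$. Then $R\cdot P_\xi/Q\in\cR$ for all $\xi\neq0$. Since the series $P_\xi/Q$ have no common factor, $R\in\cR$. Hence $\cM$ is a free $\cR$-module with generator $F_0$. The units of $\cR$ are the monomials, which gives the normalization, the uniqueness and the last assertion. \qed

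\subsection{Proof of Part (2)}
We need one more operation on $\cM$.

\begin{lemma}\label{lem:depletion}
Let $\sum b(n)\Phi(nZ)\in\cM$, let $p$ be a prime and let $j\in\ZZ$. Then the subseries over all $n$ with $v_p(n)=j$ lies in $\cM$.
\end{lemma}

\begin{proof}
All vectors $w\rho$ have the same divisibility in $\Lambda$. So the subseries is obtained by multiplying the Fourier coefficients by a periodic function on a lattice containing the support. It is therefore a finite linear combination of rational translates of the given form.
\end{proof}

By (C), the boundary value $f_0$ of $F_0$ is modular for a congruence subgroup. For $l=3$, we apply (C) to the product of $F_0$ with the Siegel theta constant, which shows that $f_0$ has the theta multiplier on a congruence subgroup. By the theory of newforms, or by the Serre--Stark theorem \cite{SS77} when $k=1/2$, we can write
$$
L(f_0,s)=\sum_{i}P_i\,L(g_i,s), \qquad 0\neq P_i\in\cR.
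$$
Here the $g_i$ are distinct newforms, Eisenstein series of primitive characters, or theta series of primitive characters. The series $L(g_i,s)$ are linearly independent over $\cR$. They have Euler products $\prod_pE_{i,p}^{-1}$, and any two of them differ at infinitely many primes.

Let $p$ be a prime that occurs in no $P_i$. The subseries of $L(f_0,s)$ over $v_p(n)=0$ equals $\sum_iP_iE_{i,p}L(g_i,s)$. By Lemma \ref{lem:depletion} and Part (1), it also equals $R\cdot L(f_0,s)$ for some $R\in\cR$. Hence $E_{i,p}=R$ for every $i$. This holds for almost all $p$, so only one $g_i$ occurs. \qed

\section{A converse theorem in singular weight}\label{sec:converse}

Let $F=\sum a(\lambda)e^\lambda$ be supported on the vectors of a lattice that lie in $\partial\cC$, with coefficients of polynomial growth. Assume that $V$ is isotropic and that $F$ is invariant under an arithmetic group $\Gamma<\Orth^+(V)$, which we take to be neat. Let $\rho_1,\dots,\rho_r$ represent the $\Gamma$-orbits of rational rays in $\partial\cC$. At each $\rho_j$, Section \ref{sec:criterion} defines a series $f_j$ and coefficients $B_j(m,\xi)$. Put $h_j^+=\sum_{m>0}B_j(m,0)q^m$.

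\begin{theorem}\label{th:converse}
The series $F$ is modular if and only if, for every $j$, both $f_j$ and $h_j:=f_j^*(i\infty)+h_j^+$ are elliptic modular forms of weight $k$. In this case $h_j^*$ is the boundary value of $F^*$ at $\rho_j$.
\end{theorem}

\begin{proof}
Suppose that $F$ is modular. Then $f_j$ is a boundary value of $F$. Letting $\tau'\to i\infty$ in \eqref{eq:Fstar} shows that $h_j^*$ is the boundary value of $F^*$. So both are elliptic modular forms.

For the converse, consider the hyperbolic space $\mathcal H=\{Y\in\cC:\nu(Y)=1\}$ of dimension $2k+1$, and put $y_j=-(\rho_j,Y)$. The Eisenstein series
$$
E_j(Y,s)=\sum_{\lambda\in\Gamma\rho_j}(-(\lambda,Y))^{-s}
$$
has constant term $\delta_{ij}\,y_i^{-s}+c_{ij}(s)\,y_i^{s-2k}$ at $\rho_i$. We use the following standard facts \cite{Lan76}. The matrix $c(s)$ is meromorphic on $\CC$ and satisfies $c(s)c(2k-s)=1$. It has a simple pole at $s=2k$. The residue of $E_j$ there is a constant function, so the residue of $c_{ij}$ is independent of $i$.

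For a $q$-series $\varphi$, put $M(\varphi,s)=\int_0^\infty(\varphi(it)-\varphi(i\infty))\,t^{s-1}dt$. If $\varphi$ is modular of weight $k$, then $M(\varphi,s)=M(\varphi^*,k-s)$. Its only possible poles are at $0$ and $k$, and the residue at $k$ is $\varphi^*(i\infty)$.

For $\operatorname{Re}s$ large, the Mellin transform of $t\mapsto F(itY)-a(0)$ is $\sum_jM(f_j,s)E_j(Y,s)$. By \eqref{eq:F}, the constant term of $Y\mapsto F(itY)$ at $\rho_j$ is
$$
f_j(ity_j)+(ty_j)^{-k}\,h_j^+(it/y_j).
$$
Comparing the two expressions gives the vector identity
\begin{equation}\label{eq:scattering}
M(h^+,s-k)=c(s)\,M(f,s).
\end{equation}
So far we have not used the modularity of $f_j$ or $h_j$.

Now assume that they are modular, and put $g_j=h_j^*$. Taking residues at $s=2k$ in \eqref{eq:scattering} shows that $g_j(i\infty)$ is a constant $g_\infty$ independent of $j$. Replacing $s$ by $2k-s$ and applying the three functional equations, we get
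\begin{equation}\label{eq:scattering2}
M(f^*,s-k)=c(s)\,M(g,s).
\end{equation}
Define
$$
G(Z)=g_\infty+\sum_j\sum_{\lambda\in\Gamma\rho_j}\big(g_j(-(\lambda,Z))-g_\infty\big).
$$
This is a Fourier series of the same kind as $F$, with boundary values $g_j$. Apply \eqref{eq:scattering} to $G$ and compare with \eqref{eq:scattering2}. We find that the series $h_j^+$ attached to $G$ is $f_j^*-f_j^*(i\infty)$. By \eqref{eq:F}, the part of $G$ with $\xi=0$ at $\rho_j$ is therefore
$$
g_j(\tau)+(\tau/i)^{-k}\big(f_j^*(\tau')-f_j^*(i\infty)\big).
$$
By \eqref{eq:Fstar} and the definition of $h_j$, this is also the part of $F^*$ with $\xi=0$.

Fix $t>0$, and consider the function on $\Gamma\backslash\mathcal H$ given by
$$
R(Y)=F^*(itY)-G(itY)=t^{-2k}F(iY/t)-G(itY).
$$
All its constant terms vanish. The terms with $\xi\neq0$ in \eqref{eq:F} decay exponentially as $y_j\to0$, so $R$ is bounded and belongs to the cuspidal subspace of $L^2(\Gamma\backslash\mathcal H)$. In particular, it is orthogonal to the constants.

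On the other hand, $R$ is a constant plus a sum of series $\sum_{\lambda\in\Gamma\rho_j}\varphi_j(-(\lambda,Y))$. Here $\varphi_j(y)=O(y^{-k})$ as $y\to0$, and $\varphi_j$ decays exponentially as $y\to\infty$. Since $\int_0^\infty|\varphi_j(y)|\,y^{2k-1}dy<\infty$, unfolding shows that $R$ is orthogonal to each of these series. Thus $R$ is orthogonal to itself, and $F^*=G$. In particular, $F^*$ is periodic under a lattice, and Lemma \ref{lem:generation} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MTH:two-forms}]
Under either condition in the theorem, $f$ is modular, so $F$ has coefficients of polynomial growth. By Lemma \ref{lem:symmetry}, a rational ray that does not meet $W\rho$ is fixed by a reflection that negates $F$. Both $f_j$ and $h_j^+$ vanish at such a ray. At $w\rho$ they equal $\varepsilon(w)f$ and $\varepsilon(w)h^+$, by \eqref{eq:BD}. Now apply Theorem \ref{th:converse}.
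\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:27}]
By \cite[\S 5]{SWW26}, $F$ has the form $\sum b(n)\Phi(nZ)$. It is modular with a character for the discriminant kernel of $2U\oplus L$, which contains the reflection defining $F^*$. Hence $F^*=\pm F$. The product has a simple zero on the mirror of this reflection in the anti-symmetric case, and does not vanish on it otherwise. So $F^*=\kappa F$. Theorem \ref{th:converse} gives $h=\kappa f^*$, and the formula follows from \eqref{eq:BD}.
\end{proof}

\begin{remark}
For Conway's group, $T$ is the Leech lattice and acts simply transitively on $\Pi$. The elements of height $2$ come from unordered pairs of lattice points at squared distance $4$. Those of height $3$ come from ordered pairs at squared distance $6$ and from unordered triples at mutual squared distance $4$. The signed counts modulo $T$ are
$$
\frac{196560}{2}=24\,(2^{12}-1), \qquad 16773120-\frac{196560\cdot4600}{6}=-252\,(3^{12}-1).
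$$
They agree with Corollary \ref{Cor:27}, since $\eta^{24}=q-24q^2+252q^3-\cdots$.

Here $(*)$ holds with $N=1$. Vectors $\xi$ of norm $4$ and $6$ therefore give nonzero polynomials in $2^{-s}$ and in $3^{-s}$, respectively. These are coprime, so the denominator of the fake monster algebra is the primitive denominator of Conway's group.
\end{remark}

\section{Ranks three and four}\label{sec:low-rank}

In this section we prove Theorem \ref{MTH:low-rank}.

\subsection{The congruence criterion}
After rescaling, $V$ is the space of Hermitian $2\times2$ matrices over a field $E$, and $\Spin(V)=\SL_2(E)$. Here $E=\QQ$ if $l=3$, and $E$ is imaginary quadratic if $l=4$. We may assume that $\rho=x_0\bar x_0^{\,t}$ with $x_0=(1,0)^t$. Let $\mathcal O$ be the ring of integers of $E$. For $N\geq1$, the theta constant
$$
\Theta_N=\sum_{x\in x_0+N\mathcal O^2}e^{x\bar x^{\,t}}
$$
is a Siegel or Hermitian modular form of weight $k$. It is invariant under the principal congruence subgroup $\Gamma(N)<\SL_2(\mathcal O)$.

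Suppose that a superdenominator $F$ is modular. Apply (C) to $F\Theta_1$, which has integral weight. It follows that $F$, and hence $\Phi$, is invariant under some $\Gamma(N)$.

Conversely, suppose that $\Phi$ is invariant under $\Gamma(N)$. Then the group $\Gamma$ of Lemma \ref{lem:symmetry} is arithmetic. We extend $\varepsilon$ to $\Gamma$ by $\Phi\circ\gamma=\varepsilon(\gamma)\Phi$. The vectors of $W\rho$ have the same divisibility in $\Lambda$, so those that are integral matrices have bounded content. Replacing $N$ by a multiple, we may assume that these contents divide $N$. Let $\Gamma_1$ be the image of $\Gamma(N)$ in $\Gamma$, and put
$$
F=\sum_{\gamma\in\Gamma_1\backslash\Gamma}\varepsilon(\gamma)\,\Theta_N\circ\gamma.
$$
This form transforms by $\varepsilon$ under $W$. By Lemma \ref{lem:symmetry}, it is supported on the rays through $W\rho$, so $F\in\cM$.

We check that $F\neq0$. Suppose that $x\equiv x_0\bmod N$ and $x\bar x^{\,t}=\gamma\rho$. The ideal generated by the entries of $x$ is prime to $N$, and its norm divides the content of $\gamma\rho$. So it is the unit ideal, and $x\in\Gamma(N)x_0$. Therefore $\varepsilon(\gamma)=1$, and the coefficient of $e^\rho$ in $F$ is positive.

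By Theorem \ref{MTH:uniqueness}, $L(f,s)=P\cdot L(g,s)$ with $P\in\cR$. Apply Lemma \ref{lem:depletion} with $j=0$ to each prime occurring in $P$, and divide by the coefficient of $e^\rho$. We obtain an element of $\cM$ whose boundary value is $g$ with these Euler factors removed. Its coefficients are rational, and they are algebraic integers. So it lies in $q+q^2\ZZ[[q]]$ and equals $q\prod_{n\geq1}(1-q^n)^{\sm(n)}$ with integers $\sm(n)$. Adjoining to $\Pi$ the simple roots $n\rho$ with supermultiplicities $\sm(n)$ gives the required BKM superalgebra.

\subsection{A primitive denominator that is not a product}
Let $K=\QQ\beta$ with $(\beta,\beta)=12$, and let $T=\ZZ\beta$. For $j\in\frac12\ZZ$, put $m_j=1$ if $j\in\ZZ$ and $m_j=2$ otherwise. Define
$$
\alpha_j=m_j(\rho'+j\beta+6j^2\rho)-\rho.
$$
Then $(\rho,\alpha_j)=-m_j$ and $(\alpha_i,\alpha_j)=m_i+m_j-6m_im_j(i-j)^2$. For $i\neq j$ this inner product is an even non-positive integer. So the $\alpha_j$ form a system of even real simple roots with Weyl vector $\rho$.

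For $\lambda$ with $u(\lambda)=u\beta$, the reflection in $\alpha_j$ lowers the height if and only if $|u-j|<(6m_j)^{-1/2}$. These intervals cover $\RR$. Hence every rational ray in $\partial\cC$ meets $W\rho$.

For $x\in\RR^2$, put $\lambda(x)=x_1^2\rho+\frac16x_1x_2\beta+\frac16x_2^2\rho'$. For $e\mid6$, put $L_e=\sqrt e\,\ZZ\times(6/\sqrt e)\,\ZZ$. Let $\chi(1)=\chi(2)=1$ and $\chi(3)=\chi(6)=-1$, and define
$$
F=\frac12\sum_{e\mid 6}\chi(e)\sum_{x\in L_e}e^{\lambda(x)}.
$$
The generator of $T$ and the reflections in $\alpha_0$ and $\alpha_{1/2}$ act on $x$ by
$$
\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad \frac1{\sqrt6}\begin{pmatrix}0&1\\6&0\end{pmatrix},\qquad \frac1{\sqrt3}\begin{pmatrix}3&-1\\6&-3\end{pmatrix}.
$$
The first matrix preserves each $L_e$. The second exchanges $L_1$ with $L_6$ and $L_2$ with $L_3$. The third exchanges $L_1$ with $L_3$ and $L_2$ with $L_6$. Thus $F$ transforms by $\varepsilon$ under $W$, and $F=\sum b(n)\Phi(nZ)$ with
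$$
f=\sum_{n\geq1}\big(q^{n^2}+q^{2n^2}-q^{3n^2}-q^{6n^2}\big)=q+q^2-q^3+q^4-q^6+q^8+q^9-q^{12}+O(q^{16}).
$$
As above, $F$ is the superdenominator of a BKM superalgebra. For $\xi=n\beta/12$ with $n\neq0$, summing over $x_1$ gives
$$
L(f,s)D_\xi(s)=\sum_{e\mid6}\ \sum_{\substack{c\geq1\\ (6c/e)\mid n}}\chi(e)\,\frac{6c}{e}\Big(\frac{6c^2}{e}\Big)^{-s}.
$$
So $(*)$ holds with $N=144$, and $F$ is modular. For $n=1$ the sum equals $-1$, so $F$ is primitive.

Finally, the coefficients of $f$ lie in $\{0,\pm1\}$. The displayed terms then show that $f/q>0.1$ at $q=-1/2$ and $f/q<-0.2$ at $q=-2/3$. Hence $f$ has a zero in $\HH$. A nonzero boundary value of an automorphic product is an infinite product with bounded exponents \cite[Theorem 13.3]{Bor98}, so it has no zeros in $\HH$. Therefore $F$ is not an automorphic product. This completes the proof of Theorem \ref{MTH:low-rank}. \qed

\section{Denominators of four exceptional superalgebras}\label{sec:exceptional}

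Let $\mathfrak g$ be one of $A_{1,16}$, $A_{1,8}^2$, $A_{2,9}$, $A_{1,4}^4$, and put $t=8,4,3,2$, respectively. By \cite[\S 13]{SWW26}, the singular product $\Psi_{\mathfrak g}$ is the superdenominator of a BKM superalgebra without odd real roots. Its imaginary simple roots are $nt\rho$, $n\geq 1$, with supermultiplicities $\sm(nt)\geq-4$. The odd multiplicities $m_n\geq\max(0,-\sm(nt))$ can be chosen freely. The modularity of the denominator was left open there.

\begin{proposition}\label{prop:exceptional}
For every sufficiently large integer $c$, the odd multiplicities can be chosen so that the denominator is the modular form $\Psi_{\mathfrak g}(Z)-2c\,\Psi_{\mathfrak g}((1+t)Z)$.
\end{proposition}

\begin{proof}
Put $x=q^t$. The denominator is obtained from the superdenominator by multiplying $f$ by $\prod_n\big((1-x^n)/(1+x^n)\big)^{m_n}$. Write $f((1+t)\tau)/f(\tau)=x\,\psi(x)$, where $\psi\in1+x\ZZ[[x]]$ has no zeros for $|x|<1$. We must solve
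$$
\prod_{n\geq1}\Big(\frac{1-x^n}{1+x^n}\Big)^{m_n}=\varphi(x):=1-2c\,x\,\psi(x).
$$
Since $\varphi\in1+2x\ZZ[[x]]$, there is a unique solution in integers $m_n$.

For large $c$, Rouch\'e's theorem shows that $\varphi$ has exactly one zero $x_0\sim1/(2c)$ in $|x|\leq1/2$, and this zero is real. Moreover, $x\varphi'/\varphi$ is bounded on $|x|=1/2$, uniformly in $c$. Hence $-x\varphi'/\varphi=\sum\ell_nx^n$ with $\ell_n=x_0^{-n}+O(2^n)$. Logarithmic differentiation and M\"obius inversion give
$$
2n\,m_n=\sum_{j\mid n,\ j\text{ odd}}\mu(j)\,\ell_{n/j}\geq\tfrac12x_0^{-n}
$$
for all $n\geq1$, once $c$ is large. Enlarging $c$, we get $m_n\geq4$ for all $n$.
\end{proof}

These denominators are not automorphic products, because $\varphi$ has a zero. We do not decide whether another choice of the $m_n$ gives a product.

\end{document}
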